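\documentclass[3p,preprint]{elsarticle}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\nx}{\operatorname{next}}
\algtext*{EndIf}
\algtext*{EndWhile}
\algtext*{EndFunction}

\begin{document}
\begin{frontmatter}
\title{A Simple Way to the Leftmost Critical Factorization on an Unordered Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Kosolobov's theorem that linear time and space suffice to find the leftmost critical factorization of a string whose letters can only be tested for equality.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Every string can be cut at a place where the shortest local repetition is as long as the period of the whole string. Such a cut is called a \emph{critical factorization}. Crochemore and Perrin~\cite{CP} based their two-way string matching algorithm on it, and they computed it in linear time from lexicographically maximal suffixes. This method needs an order on the letters. Breslauer, Grossi, and Mignosi~\cite{BGM} asked whether linear time is still possible on an \emph{unordered} alphabet, where the only operation on letters is the equality test.

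Kosolobov~\cite{Kos} showed that it is, and even that the leftmost critical factorization can be found in linear time and space. We know of no other proof of this theorem. Two related linear algorithms do not cover it: the one in~\cite{DKKLL} computes all local periods but needs an integer alphabet, and the one in~\cite{DLL} works on an unordered alphabet but finds an unbordered conjugate.

The algorithm of~\cite{Kos} scans the string, computes the shortest square centered at the current position, and skips the positions to which this square can be shifted. This takes $\Theta(n\log n)$ time in the worst case on strings of length $n$. To reach linear time, the algorithm copies local periods it has already computed along every repetition it discovers. The hard part of the proof is to follow these copies, and the copies of copies, and to show that they arrive where they are needed.

Our proof involves no copying. The distance from a position to the next one with a longer shortest square turns out to depend only on the last period of the current repetition, regarded as a string. We compute this distance recursively and remember \emph{one answer for each length of period}, namely the most recent one. A problem of size $d$ then gives rise to two subproblems of size at most $d/2$. Either one of them has size at most $d/3$, or both concern the same string and the second finds its answer in the table. A single induction gives the linear bound.

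Several ingredients come from~\cite{Kos}, whose statements we number as in the arXiv version. The scan and the idea of reusing earlier work are from there, and our Lemmas~\ref{Compute} and~\ref{Reduction} are versions of its Lemmas~6 and~4. Our Lemma~\ref{Nesting} extends the argument of its Lemma~14 from squares to maximal repetitions. Our Lemma~\ref{Long} corresponds to its Lemma~7 (credited there to Shur and Petrova) and to the case analyses in its Lemmas~11 and~15. What is new is the recursion with a table, the symmetric form and counting proof of Lemma~\ref{Long}, and the resulting analysis. No result of~\cite{Kos} is assumed. We use without proof only the critical factorization theorem and the textbook $Z$-algorithm.

Section~\ref{SectPrel} fixes the notation and states these two tools. Section~\ref{SectAlg} describes the algorithm and proves it correct, and Section~\ref{SectTime} bounds its running time. Section~\ref{SectConcl} contains two closing remarks.

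\section{Preliminaries}\label{SectPrel}

We write $[i..j]$ for the set of integers $h$ with $i\le h\le j$; a round bracket excludes the corresponding end. For a string $w=w[1]\cdots w[n]$ and an interval $I$, the substring occupying the positions of $I$ is denoted by $w[I]$; for example, $w[i..j)=w[i]\cdots w[j{-}1]$. An integer $q\in[1..n]$ is a \emph{period} of $w$ if $w[h]=w[h{+}q]$ for all $h\in[1..n{-}q]$. If two substrings with period $q$ share at least $q$ positions, then their union has period $q$. A \emph{border} is a nonempty proper prefix that is also a suffix. A string with no border is \emph{unbordered}. Its only period is its length, and two distinct occurrences of it never overlap.

We say that an integer $q\ge 1$ \emph{fits} at a position $i$ of $w$ if
\begin{equation}\label{eq:fit}
w[h]=w[h{+}q]\quad\text{for all } h\in[i{-}q..i)\cap[1..n{-}q].
\end{equation}
The least such $q$ is the \emph{local period} at $i$. The minimal period $p$ of $w$ fits everywhere. If the local period at $i$ equals $p$, then $i$ is a \emph{critical point} and $w[1..i)\cdot w[i..n]$ is a \emph{critical factorization}.

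\begin{theorem}[critical factorization theorem~\cite{CV,Duval}; see also~\cite{CP}]\label{CFT}
A string with minimal period $p>1$ has a critical point in $[2..p]$.
\end{theorem}

For a string $y$ and $q\in[1..|y|]$, let $z_y[q]$ be the length of the longest common prefix of $y$ and $y[q{+}1..|y|]$. The \emph{$Z$-algorithm}~\cite[Chapter~1]{Gusfield} computes the array $z_y$ in $O(|y|)$ time and space using only equality tests. This gives all periods and borders of $y$, since $q$ is a period iff $z_y[q]=|y|-q$.

From now on, $w$ is the input string, $n$ is its length, and $p$ is its minimal period. A \emph{square of period $d$ centered at $i$} is a substring $w[i{-}d..i{+}d)=xx$ with $|x|=d\ge1$; it must lie entirely within $w$. We picture its center as the cut between the two halves. For $i\in[1..n{+}1]$, let $\sigma(i)$ be the least period of a square centered at $i$, or $\infty$ if there is no such square. In particular, $\sigma(n{+}1)=\infty$.

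Suppose $\sigma(i)=d<\infty$, and let $xx$ be the shortest square centered at $i$. Then \emph{$x$ is unbordered}, because a border of $x$ would give a shorter square with the same center. The \emph{run} $R(i)$ is the maximal interval containing $[i{-}d..i{+}d)$ such that $w[R(i)]$ has period $d$.

\begin{lemma}\label{Compute}
Given $i$ and $q\ge1$, one can decide whether $\sigma(i)\le q$, and find $\sigma(i)$ if so, in $O(\min\{\sigma(i),q\})$ time and space.
\end{lemma}
\begin{proof}
Put $L=\min\{q,\,i-1,\,n+1-i\}$. Then $\sigma(i)\le q$ iff $\sigma(i)\le L$. For $d\le\ell\le L$, a square of period $d$ is centered at $i$ iff the string $w[i..i{+}\ell)\,w[i{-}\ell..i)$ has a border of length $d$. The $Z$-algorithm finds the least such $d$, if any, in $O(\ell)$ time. Try $\ell=1,2,4,\ldots$ while $\ell<L$, then $\ell=L$, and stop at the first success.
\end{proof}

\section{Linear Algorithm}\label{SectAlg}

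If $p=1$, the leftmost critical point is $1$, so assume $p>1$. We first restate the problem in terms of squares.

\begin{lemma}\label{Reduction}
Let $k=\max\{z_w[q]\colon q\in[1..p)\}$. The leftmost critical point of $w$ is the least $i\ge k+2$ with $\sigma(i)=\infty$.
\end{lemma}
\begin{proof}
Let $c$ be the leftmost critical point. A number $q<p$ with $z_w[q]=k$ fits at all positions up to $k+1$, so $c\ge k+2$. By Theorem~\ref{CFT}, $c\le p$. The period of a square centered at $c$ would fit at $c$ and be at most $c-1<p$. Hence $\sigma(c)=\infty$.

Now let $i\in[k{+}2..c)$, and let $q<p$ be the local period at $i$. If $i+q>n$, then every equality that~\eqref{eq:fit} requires at $c$ is also required at $i$, so $q$ fits at $c$, which is impossible. Thus $i+q\le n$. If $q\ge i$, then~\eqref{eq:fit} gives $z_w[q]\ge i-1>k$, which is also impossible. Thus $q<i$, and $w[i{-}q..i{+}q)$ is a square centered at $i$.
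\end{proof}

For a position $i$ with $\sigma(i)<\infty$, define
\[
\nx(i)=\min\{j>i\colon \sigma(j)>\sigma(i)\}.
\]
By Lemma~\ref{Reduction}, it suffices to start at $k+2$ and apply $\nx$ until $\sigma$ becomes infinite.

The next lemma says that, as we move away from $i$ in either direction, the runs we meet stay inside $R(i)$ until $\sigma$ exceeds $\sigma(i)$. We write $j\prec i$ if $\sigma(j)<\sigma(i)<\infty$ and $R(j)$ is a subinterval of $R(i)$ containing neither the first nor the last position of $R(i)$.

\begin{lemma}\label{Nesting}
Let $\sigma(i)=d<\infty$, and let $j\ne i$ be such that $\sigma(h)\le d$ for all $h$ between $i$ and $j$ inclusive. If $\sigma(j)=d$, then $R(j)=R(i)$. Otherwise $j\prec i$.
\end{lemma}
\begin{proof}
The statement is invariant under reversing $w$, so let $j>i$. If $\sigma(h)=d$ for some $h\in(i..j)$, then $R(h)=R(i)$ by induction on $j-i$, and we can replace $i$ with $h$. So assume that $\sigma(h)<d$ for all $h\in(i..j)$. If $d=1$, then $j=i+1$ and $w[i{-}1]=w[i]=w[i{+}1]$, and the claim holds.

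Let $d>1$. The string $x=w[i..i{+}d)$ is unbordered, so its minimal period is $d$. By Theorem~\ref{CFT}, it has a critical point, located at some position $t\in(i..i{+}d)$ of $w$. The period of any square of $w$ centered at $t$ fits at this point of $x$. Hence $\sigma(t)\ge d$, and therefore $j\le t<i+d$.

If $\sigma(j)=d$, then the shortest squares centered at $i$ and $j$ share more than $d$ positions, so $R(j)=R(i)$.

Let $\sigma(j)=q<d$. The interval $R(j)$ contains $j-q$ and $j$. It does not contain $i-d$, since otherwise $w[i{-}d..i)=x$ would have period $q$. It does not contain $i+d-1$, since otherwise it would contain $[t{-}q..i{+}d)$ and $q$ would fit at the critical point of $x$. Thus $R(j)\subseteq(i{-}d..i{+}d{-}1)$, and $j\prec i$.
\end{proof}

\begin{lemma}\label{Local}
Let $\sigma(i)=d<\infty$, and let $x=w[e..e{+}d)$, where $e+d-1$ is the last position of $R(i)$. Then $\nx(i)>e$, we have $j\prec i$ for all $j\in(e..\nx(i))$, and the number $\nx(i)-e$ depends only on the string $x$.
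\end{lemma}
\begin{proof}
Every position of $[i..e]$ is the center of a square of period $d$. Hence $\nx(i)>e$ and $w[e{-}d..e{+}d)=xx$. Let $j\in(e..\nx(i))$. By Lemma~\ref{Nesting}, the shortest square centered at $j$ lies in $R(i)$, so $\sigma(j)\le e+d-j<d$. Therefore $j\prec i$, and this square lies within $xx$. On the other hand, $\sigma(\nx(i))>d$, so no square centered at $\nx(i)$ lies within $xx$. Thus $\nx(i)$ is the first position after the center of $xx$ that is not the center of a square contained in $xx$. Its distance from that center is determined by $x$.
\end{proof}

Algorithm~\ref{Alg} computes $\nx$ recursively. For each $d$, it keeps in $\mathit{key}[d]$ the last string $x$ of length $d$ that it has processed, and in $\mathit{jump}[d]$ the corresponding distance from Lemma~\ref{Local}. A key is stored as a position in $w$ and is compared letter by letter. Initially all keys are undefined and differ from every string. The values of $\sigma$ are computed and tested by Lemma~\ref{Compute}, with $q=d$ in line~\ref{l:inner} and $q=n$ elsewhere.

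\begin{algorithm}[htb]
\caption{The leftmost critical point of $w$ (for $p>1$)}\label{Alg}
\begin{algorithmic}[1]
\Function{Next}{$i$}
  \State $d\gets\sigma(i)$;\quad $e\gets i$
  \State \textbf{while} $e+d\le n$ \textbf{and} $w[e]=w[e{+}d]$ \textbf{do} $e\gets e+1$\label{l:slide}
  \If{$\mathit{key}[d]\ne w[e..e{+}d)$}\label{l:test}
    \State $j\gets e+1$
    \State \textbf{while} $\sigma(j)<d$ \textbf{do} $j\gets\textsc{Next}(j)$\label{l:inner}
    \State $\mathit{key}[d]\gets w[e..e{+}d)$;\quad $\mathit{jump}[d]\gets j-e$
  \EndIf
  \State \Return $e+\mathit{jump}[d]$
\EndFunction
\Statex
\State $i\gets k+2$, with $k$ as in Lemma~\ref{Reduction}
\State \textbf{while} $\sigma(i)<\infty$ \textbf{do} $i\gets\textsc{Next}(i)$\label{l:outer}
\State \textbf{output} $i$
\end{algorithmic}
\end{algorithm}

We check by induction on $d=\sigma(i)$ that $\textsc{Next}(i)$ returns $\nx(i)$. Line~\ref{l:slide} finds the number $e$ of Lemma~\ref{Local}. For each $j\in(e..\nx(i))$, that lemma gives $\sigma(j)<d$, and hence $\nx(j)\le\nx(i)$. So, by the inductive hypothesis, the loop in line~\ref{l:inner} stops exactly at $\nx(i)$, and the distance written to the table is correct. If instead the key matches, the stored distance was computed for the same string $x$, so it is correct by Lemma~\ref{Local}. Consequently, by Lemma~\ref{Reduction}, the algorithm outputs the leftmost critical point.

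\section{$O(n)$ Time Bound}\label{SectTime}

Call $\sigma(i)$ the \emph{size} of the call $\textsc{Next}(i)$. Computing $p$ and $k$, initializing the table, and performing the last test in line~\ref{l:outer} take $O(n)$ time. Line~\ref{l:slide} makes $O(n)$ steps in total, because after it has moved from $i$ to $e$, all later calls have arguments greater than $e$. Charge each successful test in lines~\ref{l:inner} and~\ref{l:outer} to the call it triggers, and the last test in line~\ref{l:inner} to the call that performs it. Together with the computation of $d$ and the comparison in line~\ref{l:test}, a call of size $d$ is then charged $O(d)$. It remains to show that the sizes of all calls sum to $O(n)$.

For this we need one more fact about runs. Inside a run of period $d$, all smaller values of $\sigma$ are at most $d/2$, and there is room for only one kind of run with a value above $d/3$.

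\begin{lemma}\label{Long}
Let $\sigma(i)=d$, $j\prec i$, and $j'\prec i$. Then:\\
(1) $\sigma(j)\le d/2$;\\
(2) if $\sigma(j)>d/3$ and $\sigma(j')>d/3$, then $\sigma(j)=\sigma(j')$ and $w[R(j)]=w[R(j')]$.
\end{lemma}
\begin{proof}
Extend $w[R(i)]$ in both directions to an infinite string $W$ with period $d$. Occurrences of an unbordered string $y$ do not overlap, so
\begin{equation}\label{eq:count}
\text{if $y$ occurs in $W$ at $m$ positions that are distinct modulo $d$, then $m|y|\le d$.}
\end{equation}
Let $uu$ and $vv$ be the shortest squares centered at $j$ and $j'$. Both lie in $W$, and $u$ and $v$ are unbordered and shorter than $d$. Applying~\eqref{eq:count} to the two halves of $uu$ proves statement~(1).

For statement~(2), assume by symmetry that $d/3<|v|\le|u|\le d/2$. The shifts of $uu$ by multiples of $d$ give a factorization
\[
W=\cdots u\,u\,s\;u\,u\,s\cdots,\qquad\text{where } |s|=d-2|u|<|v|.
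\]
We call the displayed occurrences of $u$ \emph{blocks}.

Suppose that the center of $vv$ cuts one of the displayed $s$ into nonempty parts $s_1$ and $s_2$. Then $v=u_1s_1=s_2u_2$, where $u_1$ is a proper suffix and $u_2$ is a proper prefix of $u$. Since $|u_1|+|u_2|=2|v|-|s|>|v|$, the strings $u_1$ and $u_2$ overlap in $v$. Their overlap is a border of $u$, a contradiction.

So the center of $vv$ lies in some block or at one of its ends. Suppose that $vv$ does not cover this block. Then one half of $vv$ lies in the block and $|v|<|u|$. There is a second occurrence of $v$ at distance $|v|$ from this half, namely the other half. There is a third at distance $|u|$ from it, in the adjacent block. As $|v|<|u|$ and $|u|+|v|<d$, the three occurrences are distinct modulo $d$. This contradicts~\eqref{eq:count}, because $3|v|>d$.

Thus $vv$ covers a block. Then $|v|$ is a period of $u$, so $|v|=|u|$. The square $vv$ shares at least $|u|$ positions with a shift of $uu$ by a multiple of $d$, so these two squares have the same maximal extension with period $|u|$ in $W$. The runs $R(j')$ and $R(j)$ remain maximal in $W$, since the positions adjacent to them belong to $R(i)$. Hence $R(j')$ is a shift of $R(j)$ by a multiple of $d$, and $w[R(j')]=w[R(j)]$.
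\end{proof}

The calls issued directly by one execution of the loop in line~\ref{l:inner} or line~\ref{l:outer} are \emph{siblings}. Those issued in line~\ref{l:inner} are the \emph{children} of the call executing that line. Observe that
\begin{equation}\label{eq:prec}
\text{if $\textsc{Next}(j)$ is a child or the immediately preceding sibling of $\textsc{Next}(i)$, then $j\prec i$.}
\end{equation}
For a child, this is part of Lemma~\ref{Local}. For the preceding sibling, it follows from Lemma~\ref{Nesting}, since $i=\nx(j)$. In both cases $\sigma(j)\le\sigma(i)/2$ by Lemma~\ref{Long}.

For a call $C$, let $T(C)$ be the total size of $C$, of all its earlier siblings, and of all descendants of these calls.

\begin{lemma}\label{Sum}
If $C$ has size $d$, then $T(C)\le 6d$.
\end{lemma}
\begin{proof}
We use induction on $d$. Let $A$ be the sibling immediately preceding $C$, let $B$ be the last child of $C$, and let $a$ and $b$ be their sizes. For a call that does not exist, take the size and the value of $T$ to be zero. Then
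\[
T(C)=d+T(A)+T(B),\qquad a\le d/2,\quad b\le d/2.
\]
If $a\le d/3$ or $b\le d/3$, then $T(C)\le d+6(d/2+d/3)=6d$.

Otherwise, by~\eqref{eq:prec} and Lemma~\ref{Long}, we have $a=b$, and the runs of $A$ and $B$ spell the same string. So $A$ and $B$ look up the same string $x$ in line~\ref{l:test}. When $A$ returns, $\mathit{key}[b]=x$. The only calls that finish between this moment and the start of $B$ are the earlier siblings of $B$ and their descendants. Their sizes are at most $b/2$, so they do not change $\mathit{key}[b]$. Therefore $B$ finds $x$ in the table and has no children. Applying the inductive hypothesis to the sibling immediately preceding $B$, we get $T(B)\le b+6(b/2)=4b\le 2d$. Since $T(A)\le 6a\le 3d$, we obtain $T(C)\le d+3d+2d=6d$.
\end{proof}

If any calls are made, the sum of all their sizes is $T(C)$, where $C$ is the last call issued in line~\ref{l:outer}. The size of $C$ is at most $n/2$, so the sum is at most $3n$. Thus the algorithm runs in $O(n)$ time. The table, the recursion stack, and the arrays of the $Z$-algorithm occupy $O(n)$ space, and letters are only ever tested for equality. This completes the proof of the main theorem.

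\begin{theorem}
The leftmost critical point of a string of length $n$ over an arbitrary unordered alphabet can be found in $O(n)$ time and space.
\end{theorem}

\section{Conclusion}\label{SectConcl}

The table cannot be dropped. Without it, Algorithm~\ref{Alg} visits the same positions as the first algorithm of~\cite{Kos}, for which that paper constructs inputs requiring $\Omega(n\log n)$ time.

The table can, however, be made small. One entry for each value of $\lfloor\log_2 d\rfloor$, storing also the length of its key, is enough, because the proof of Lemma~\ref{Sum} only needs an entry of size $b$ to survive calls of size at most $b/2$. The recursion depth is logarithmic too, so only the $Z$-algorithm uses more than $O(\log n)$ words. The question raised in~\cite{Kos}, whether some critical factorization can be found on an unordered alphabet in linear time and constant space, is not settled by our argument.

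\end{document}
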